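\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\Rp}{\R^d\setminus\{0\}}
\newcommand{\Wm}{W_{\rm mod}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ran}{ran}
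\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Hardy operators of arbitrary order and coupling]{On wave operators for Hardy operators \\ of arbitrary order and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary selfadjoint realization $L$ of $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ in $L^2(\R^d)$, for any $d\geq1$, $\alpha>0$, and $\kappa\in\R$. We show that the wave operators for the pair $L-V$, $L$ are asymptotically complete whenever $|V|$ has a bounded, nonincreasing radial majorant that is integrable in the radius. This decay condition is optimal. We also give an explicit modification of the free dynamics for which the wave operators comparing $L$ with $(-\Delta)^{\alpha/2}$ are asymptotically complete. These results remove the restrictions on the order, the coupling, and the perturbation from recent theorems of Ishida and Merz, and they extend to kinetic energies such as $(1-\Delta)^{\alpha/2}-1$. Finally, we show that for $0<\alpha<2$ a smooth, compactly supported potential can create a positive eigenvalue.
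\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $d\in\N=\{1,2,\dots\}$, $\alpha>0$, $\kappa\in\R$, and $D=-i\nabla$. This paper concerns the large-time behavior of the dynamics generated by the Hardy operator
\begin{equation}\label{eq:hardy}
|D|^\alpha-\frac{\kappa}{|x|^\alpha}\quad\text{in } L^2(\R^d)
\end{equation}
and by its perturbations. Ishida and Merz \cite{IM} studied this problem for $\alpha\in(0,2]\cap(0,d)$ and for couplings up to the critical one. When $\alpha>1$, they located the border between short- and long-range perturbations at the decay rate $|x|^{-1}$. When $\alpha\leq1$, the Hardy potential is itself long-range. Their theorems then need a lower bound on $\alpha$, a subcritical coupling, and further hypotheses on the perturbation. We show that none of these restrictions is necessary, and we determine the asymptotic motion of all scattering states.

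\subsection{Realizations and wave operators}

On $C_c^\infty(\Rp)$, the expression \eqref{eq:hardy} defines a symmetric operator which commutes with complex conjugation. It therefore has selfadjoint extensions, and we call each of them a \emph{realization} of \eqref{eq:hardy}. If $\alpha<d$ and
\[
\kappa\leq\kappa_{\rm c}:=2^\alpha\,\Gamma\big(\tfrac{d+\alpha}{4}\big)^2\,\Gamma\big(\tfrac{d-\alpha}{4}\big)^{-2},
\]
then \eqref{eq:hardy} is nonnegative \cite{Herbst}, and we write $L_\kappa$ for its Friedrichs extension. This is the operator of \cite{IM}, since $C_c^\infty(\Rp)$ is dense in $H^{\alpha/2}(\R^d)$. For every $\alpha>0$, we write $L_0$ for $|D|^\alpha$ with domain $H^\alpha(\R^d)$.

Given selfadjoint operators $H$ and $H'$, let
\[
W(H',H):=\slim_{t\to\infty}\me{itH'}\me{-itH}P_{\rm ac}(H).
\]
As in \cite{IM}, we call $W(H',H)$ \emph{asymptotically complete} if it exists, its range is $\ch_{\rm ac}(H')$, and $\ch_{\rm sc}(H')=\{0\}$. We use the same term for modified wave operators. The limits $t\to-\infty$ follow by complex conjugation, which preserves all our hypotheses.

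All potentials are real-valued. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $A\lesssim B$ means $A\leq CB$ with a constant $C$ that does not depend on the running variables. Scalar products are linear in the second argument.

\subsection{Summary of main results and tools}

\subsubsection*{Main results}
Items (a)--(c) hold for all $d,\alpha,\kappa$ and every realization $L$.
\begin{enumerate}
\item[(a)] For an explicit function $F$, the operator $\slim_{t\to\infty}\me{itL}\me{-iF(tL_0)}$ is asymptotically complete. (Theorem~\ref{thm:hardy})
\item[(b)] If $|V(x)|\leq v(|x|)$ with $v$ bounded, nonincreasing, and integrable, then $W(L-V,L)$ is asymptotically complete. (Theorem~\ref{thm:short})
\item[(c)] If $v$ is not integrable and $V$ or $-V$ is comparable to $v(|x|)$ in some open cone, then $W(L-V,L)$ does not exist. (Theorem~\ref{thm:long})
\item[(d)] Analogous statements hold for a large class of kinetic energies, long-range tails, and local singularities. (Theorem~\ref{thm:general}, Corollary~\ref{cor:massive})
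\item[(e)] For $0<\alpha<2$, there is $V\in C_c^\infty(\R^d)$ such that $L_0-V$ has a positive eigenvalue. (Proposition~\ref{prop:embedded})
\end{enumerate}

\subsubsection*{Tools}
The symbol of \eqref{eq:hardy} is singular at $x=0$ and at $\xi=0$. We avoid both sets by using an observable which is supported where $|x|\gtrsim t$ and $|\xi|$ is comparable to one, and which increases along the flow up to an integrable error (Lemma~\ref{lem:observable}). It shows that scattering states escape ballistically. We need no Mourre estimate, no heat kernel bound, and no comparison of Sobolev norms. The only information used about the origin is local compactness. We prove it for every realization by means of the Mellin transform (Lemma~\ref{lem:compact}).

\subsection{Scattering theory for Hardy operators}

For $\tau>0$, set
\begin{equation}\label{eq:F}
F(\tau):=\tau-\sum_{1\leq n\leq1/\alpha}\frac{\Gamma(n\alpha+n-1)}{n!\,\Gamma(n\alpha)}\Big(\frac{\kappa}{\alpha^\alpha}\Big)^n\int_1^\tau s^{-n\alpha}\,ds.
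\end{equation}
Thus, $F(\tau)=\tau$ if $\alpha>1$, and $F(\tau)=\tau-\kappa\log\tau$ if $\alpha=1$.

\begin{theorem}\label{thm:hardy}
Let $d\in\N$, $\alpha>0$, $\kappa\in\R$, and let $L$ be a realization of \eqref{eq:hardy}. Then
\[
\slim_{t\to\infty}\me{itL}\me{-iF(tL_0)}
\]
exists, intertwines $L$ and $L_0$, and is asymptotically complete.
\end{theorem}

\subsection{Scattering theory for perturbed Hardy operators}

Our short-range condition is
\begin{equation}\label{eq:short}
V^S\in L^\infty(\R^d),\qquad\int_1^\infty\|\one_{|x|\geq r}V^S\|_\infty\,dr<\infty.
\end{equation}
It holds if $|V^S(x)|\lesssim\langle x\rangle^{-1}(\log(2+|x|))^{-1-\epsilon}$, and in particular if $|V^S(x)|\lesssim\langle x\rangle^{-1-\epsilon}$, for some $\epsilon>0$.

\begin{theorem}\label{thm:short}
Let $d\in\N$, $\alpha>0$, $\kappa\in\R$, and let $L$ and $L'$ be realizations of \eqref{eq:hardy}, possibly the same one. Let $V^S$ satisfy \eqref{eq:short}. Then $W(L'-V^S,L)$ is asymptotically complete, and Theorem~\ref{thm:hardy} holds with $L'-V^S$ in place of $L$.

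Moreover, the essential and the absolutely continuous spectrum of $L'-V^S$ equal $[0,\infty)$. Its nonzero eigenvalues have finite multiplicity and do not accumulate in $\R\setminus\{0\}$.
\end{theorem}

By a \emph{truncated cone} we mean a set $\cc=\{x:|x|>R,\ x/|x|\in\mathcal U\}$, where $R>0$ and $\mathcal U\subset\mathbb S^{d-1}$ is open and nonempty. We say that $V$ has a \emph{nonintegrable tail} in $\cc$ if there are a sign $\pm$ and a nonincreasing function $v:[R,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:tail}
v(|x|)\leq\pm V(x)\lesssim v(|x|)\quad\text{for }x\in\cc,\qquad\int_R^\infty v(r)\,dr=\infty.
\end{equation}

\begin{theorem}\label{thm:long}
Let $d\in\N$, $\alpha>0$, $\kappa\in\R$, $V\in L^\infty(\R^d)$, and let $L$ be a realization of \eqref{eq:hardy}.
\begin{enumerate}
\item If $V$ has a nonintegrable tail in some truncated cone, then $W(L-V,L)$ does not exist.
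\item If $\kappa|x|^{-\alpha}+V$ has a nonintegrable tail in some truncated cone, then $W(L-V,L_0)$ does not exist.
\end{enumerate}
\end{theorem}

In particular, suppose that $V$ is bounded and that $V$ or $-V$ is comparable at infinity to a nonincreasing function $v(|x|)\geq0$. Then
\[
W(L-V,L)\ \text{exists}\quad\Longleftrightarrow\quad\int^\infty v(r)\,dr<\infty,
\]
and in that case it is asymptotically complete.

For $-\Delta$, compactly supported bounded potentials produce no positive eigenvalues. One might hope to strengthen Theorem~\ref{thm:short} accordingly, but this fails already for $\kappa=0$.

\begin{proposition}\label{prop:embedded}
Let $d\in\N$, $0<\alpha<2$, and $\lambda>0$. Then there is a radial function $0\leq V\in C_c^\infty(\R^d)$ such that $\lambda$ is an eigenvalue of $L_0-V$.
\end{proposition}

\subsection{Scattering theory for more general kinetic energies and singularities}

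Theorems~\ref{thm:hardy}--\ref{thm:long} are special cases of one result, which we now formulate.

\begin{assumption}\label{ass:T}
The function $T\in C(\R^d;\R)\cap C^\infty(\Rp)$ satisfies $T(0)=0$, $T(\xi)\to\infty$ as $|\xi|\to\infty$, $\nabla T(\xi)\neq0$ for $\xi\neq0$, and $|\xi||\nabla T(\xi)|\lesssim1+T(\xi)$ for $|\xi|\geq1$.
\end{assumption}

Since $T$ can attain its minimum only at the origin, it is positive elsewhere. The operator $H_0:=T(D)$ has purely absolutely continuous spectrum $[0,\infty)$. Examples are $|\xi|^\alpha$ and $\langle\xi\rangle^\alpha-1$ with $\alpha>0$. Another is $\Psi(|\xi|^2)$ for an unbounded Bernstein function $\Psi$ with $\Psi(0+)=0$, because then $0<\lambda\Psi'(\lambda)\leq\Psi(\lambda)$. This includes the class $\mathcal K_\alpha$ of \cite{IM}.

We allow long-range potentials $V^L\in C^\infty(\R^d)$ such that, for some $\rho>0$,
\begin{equation}\label{eq:VL}
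|\partial^\beta V^L(x)|\lesssim_\beta\langle x\rangle^{-\rho-|\beta|},\qquad\beta\in\N_0^d.
\end{equation}

\begin{assumption}\label{ass:H}
The operator $H$ is selfadjoint in $L^2(\R^d)$ and has the following properties.
\begin{enumerate}
\item[(i)] There is $R_0>0$ such that every $u\in C_c^\infty(\{|x|>R_0\})$ lies in $\D(H)$ and $Hu=(H_0-V^L-V^S)u$. Here $V^L$ satisfies \eqref{eq:VL}, and $V^S$ is a potential for which
\[
\nu(r):=\|\one_{|x|\geq r}V^S(H_0+1)^{-1}\|
\]
is finite and integrable on $[R_0,\infty)$.
\item[(ii)] $H$ is \emph{locally compact}, i.e., $\one_{|x|\leq R}(H+i)^{-1}$ is compact for every $R>0$.
\end{enumerate}
\end{assumption}

We do not assume that $H$ is bounded from below. For an open set $\Omega\subset\R^d$ and a smooth function $a$ on $[1,\infty)\times\Omega$, we write $a=\co_\Omega(t^\mu)$ if $\sup_{\xi\in\Omega}|\partial_\xi^\gamma a(t,\xi)|\lesssim_\gamma t^\mu$ for \emph{every} $\gamma\in\N_0^d$.

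\begin{definition}
Let $p=p(\xi)$ and $V_t=V_t(x)$ be smooth. A smooth real function $S$ on $[1,\infty)\times\Omega$ is a \emph{phase for $(p,V_t)$ on $\Omega$} if, for some $\epsilon>0$,
\begin{equation}\label{eq:phase}
S-tp=\co_\Omega(t^{1-\epsilon}),\qquad\partial_tS-p+V_t(\nabla_\xi S)=\co_\Omega(t^{-1-\epsilon}).
\end{equation}
A function $S$ on $[1,\infty)\times(\Rp)$ is an \emph{admissible phase} if it is a phase for $(T,V^L)$ on every open $\Omega\Subset\Rp$.
\end{definition}

\begin{theorem}\label{thm:general}
Suppose Assumptions~\ref{ass:T} and~\ref{ass:H} hold.
\begin{enumerate}
\item Admissible phases exist. For each admissible phase $S$, the operator
\[
\Wm(H):=\slim_{t\to\infty}\me{itH}\me{-iS(t,D)}
\]
exists, intertwines $H$ and $H_0$, and is asymptotically complete. We have $\sigma_{\rm ess}(H)=\sigma_{\rm ac}(H)=[0,\infty)$. Each compact subset of $\R\setminus\{0\}$ contains only finitely many eigenvalues of $H$, counted with multiplicity.
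\item If $H'$ satisfies Assumption~\ref{ass:H} with the same $T$ and $V^L$, then $W(H',H)$ is asymptotically complete.
\item Let $V$ have a nonintegrable tail in a truncated cone $\cc\subset\{|x|>R_0\}$. If $H'$ is selfadjoint, $C_c^\infty(\cc)\subset\D(H')$, and $H'=H-V$ on $C_c^\infty(\cc)$, then $W(H',H)$ does not exist.
\end{enumerate}
\end{theorem}

The link to Hardy operators is the next lemma, proved in Appendix~\ref{s:compact}.

\begin{lemma}\label{lem:compact}
Let $d\in\N$ and $\alpha>0$.
\begin{enumerate}
\item For every $\kappa\in\R$, every realization of \eqref{eq:hardy} is locally compact.
\item If $\alpha<d$, then every selfadjoint $H$ with $H\geq L_{\kappa_{\rm c}}-C$ in the sense of closed forms is locally compact.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:massive}
Let $0<\alpha<d$, and let $T$ satisfy Assumption~\ref{ass:T} and $T(\xi)\geq|\xi|^\alpha-C$. Let $V\in L^\infty_{\rm loc}(\Rp)$ satisfy $V\leq\kappa_{\rm c}|x|^{-\alpha}+C$. Assume that $V=V^L+V^S$ for large $|x|$, with $V^L$ as in \eqref{eq:VL} and $V^S$ as in \eqref{eq:short}. Then Theorem~\ref{thm:general} applies to the Friedrichs extension of $T(D)-V$ from $C_c^\infty(\Rp)$.

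In particular, let $H=T(D)-\kappa|x|^{-\alpha}$ with $\kappa\leq\kappa_{\rm c}$, and let $V'\in L^\infty(\R^d)$. Then $W(H-V',H)$ is asymptotically complete if $V'$ satisfies \eqref{eq:short}, and it does not exist if $V'$ has a nonintegrable tail.
\end{corollary}

For $T(D)=(1-\Delta)^{\alpha/2}-1$ and $\alpha\leq1$, both of the last two assertions were left open in \cite{IM}.

\subsection{Discussion and comparison with earlier results}

\subsubsection*{Scattering theory for Hardy operators}
The closest work is \cite{IM}, which treats $L_\kappa$ for $\alpha\in(0,2]\cap(0,d)$ and $\kappa\leq\kappa_{\rm c}$. For $\alpha>1$, it proves asymptotic completeness when $|V^S|\lesssim\langle x\rangle^{-\rho_S}$ with $\rho_S>1$. There the Hardy potential may be replaced by any potential lying between two Hardy potentials; this is the case $V^L=0$, $S=tT$ of Corollary~\ref{cor:massive}. For $\alpha\leq1$, \cite[Theorem~1.3]{IM} requires $\kappa<\kappa_{\rm c}$ and one of two sets of hypotheses:
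\begin{enumerate}
\item[(a)] $d\geq2$, $\alpha>1/3$, $\rho_S>\max\{1,2\alpha\}$, pointwise Hardy-type bounds, and the positivity conditions of Mizutani and Yao \cite{MY}, with a further bound on the coupling if $\alpha<1/2$;
\item[(b)] $\alpha>1/2$, $\rho_S>1$, and symbol estimates for all derivatives of $V^S$, with a further bound on the coupling if $\alpha<1$.
\end{enumerate}
Likewise, the nonexistence of $W(L_\kappa-V,L_\kappa)$ for $\alpha\leq1$ in \cite[Theorem~1.6]{IM} requires $\alpha\geq1/2$, $\kappa<\kappa_{\rm c}$, and a smooth $V$ with $\pm V$ comparable to $\langle x\rangle^{-\rho_L}$, where $\rho_L\leq\alpha$; see also \cite{IM2}. Modified wave operators are not considered in these papers.

Our results contain all completeness and nonexistence statements of \cite{IM}. They do not contain the quantitative propagation estimates of \cite{IM,IM2}, nor the absence of eigenvalues under the hypotheses (a). For $\alpha=2$, scattering on the half-line with general boundary conditions at the origin was worked out in \cite{DR}.

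\subsubsection*{Fractional Schr\"odinger operators}
For $L=L_0$, Zhang, Huang, and Zheng \cite{ZHZ} proved asymptotic completeness for all $\alpha>0$ under a condition that includes \eqref{eq:short}, and they showed its sharpness; see also \cite{IW}. Kitada \cite{Kitada} treated smooth long-range perturbations of $L_0$ for $\alpha\geq1$ by means of time-independent modifiers. Neither result admits the Hardy singularity.

Embedded eigenvalues of nonlocal operators were constructed in \cite{LS,Cuenin} with slowly decaying potentials. Whether they can occur for $0<\alpha<2$ with a compactly supported potential is posed as an open question in \cite{ZCV}. Proposition~\ref{prop:embedded} answers it.

\subsubsection*{Origin of the methods}
The proof of Theorem~\ref{thm:general} combines classical ideas. Condition \eqref{eq:short} and the splitting into incoming and outgoing parts are due to Enss \cite{Enss}. Simon \cite{Simon} and Umeda \cite{Umeda} extended that method to general kinetic energies. Observables with positive Heisenberg derivative come from Sigal and Soffer \cite{SS} and Graf \cite{Graf}. The reduction to a time-decaying potential and the observable $x-\nabla_\xi S(t,D)$ follow Sigal \cite{Sigal} and Derezi\'nski and G\'erard \cite[Chapters~3--4]{DG}. Phases of the type \eqref{eq:phase} go back to \cite{BM,Hormander}. The nonexistence proof refines Dollard's argument \cite{Dollard}, as do those in \cite{IW,ZHZ,IM}. Lemma~\ref{lem:compact} combines the Mellin diagonalization of \cite{Herbst,Yafaev} with the contour shift used for conical singularities \cite{Kondratev}.

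\subsection{Outlook}
We mention two questions that we leave open.
\begin{enumerate}
\item Our nonexistence proof uses both inequalities in \eqref{eq:tail}. We do not know whether the lower bound alone suffices.
\item Is every positive eigenvalue in Proposition~\ref{prop:embedded} still attainable, with $V\in C_c^\infty(\R^d)$, when $L_0$ is replaced by $L_\kappa$ with $\kappa\neq0$?
\end{enumerate}

\subsection{Organization}
Section~\ref{s:prep} collects the symbolic calculus and constructs the phases. Section~\ref{s:existence} shows that $\Wm(H)$ exists. The propagation estimates are proved in Section~\ref{s:propagation} and applied to asymptotic completeness in Section~\ref{s:ac}. Section~\ref{s:nonexistence} treats nonexistence. The appendices prove Lemma~\ref{lem:compact} and Proposition~\ref{prop:embedded}.

\section{Preparations}\label{s:prep}

In Sections~\ref{s:prep}--\ref{s:propagation}, Assumptions~\ref{ass:T} and~\ref{ass:H} are in force. After decreasing $\rho$, we may assume that $\rho\in(0,1)$ is irrational. Since $|\nabla\log(1+T)|\lesssim|\xi|^{-1}$ for $|\xi|\geq1$, there is $m\in\N$ with $1+T(\xi)\lesssim\langle\xi\rangle^m$. For operators, $O(t^\mu)$ refers to the operator norm.

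\subsection{Symbolic calculus}

Let $\Sigma$ be the set of families $a=(a_t)_{t\geq t_0}$ in $C^\infty(\R^{2d})$, with $t_0\geq1$, such that
\[
|\partial_x^\beta\partial_\xi^\gamma a_t(x,\xi)|\lesssim_{\beta,\gamma}t^{-|\beta|},\qquad\beta,\gamma\in\N_0^d.
\]
We write $a^w$ for the Weyl quantization, $a(x,D)$ for the standard quantization, and $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$. The dilation $x=ty$ turns $\Sigma$ into the class of bounded semiclassical symbols with parameter $h=1/t$. The Calder\'on--Vaillancourt theorem, the composition formula, and the sharp G\aa rding inequality therefore take the following form.

\begin{proposition}[{\cite[Chapter~4]{Zworski}}]\label{prop:calculus}
Let $a,b,b_1,\dots,b_k\in\Sigma$.
\begin{enumerate}
\item The operators $a^w$ and $a(x,D)$ are $O(1)$, with a bound that depends on finitely many seminorms of $a$.
\item We have $a^wb^w=(ab)^w+O(t^{-1})$ and $i[a^w,b^w]=\{a,b\}^w+O(t^{-2})$.
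\item If $a\geq0$, then $a^w\geq-C/t$.
\item Suppose $a$ vanishes for $\xi$ outside a fixed compact set, and let $n\geq0$. Then $\langle D\rangle^nb_1^w\cdots b_k^wa^w=O(1)$. This operator is $O(t^{-\infty})$ if one of the $b_j$ vanishes near $\supp a$ for all $t$.
\end{enumerate}
\end{proposition}

\subsection{Comparison of $H$ and $H_0$}

A function in $H^m(\R^d)$ which vanishes for $|x|<R_0+1$ is an $H^m$-limit of functions in $C_c^\infty(\{|x|>R_0\})$. As $H$ is closed, every such function $u$ satisfies
\begin{equation}\label{eq:domain}
u\in\D(H),\qquad Hu=(H_0-V^L-V^S)u.
\end{equation}

\begin{lemma}\label{lem:difference}
The operator $f(H)-f(H_0)$ is compact for every continuous $f$ that vanishes at infinity. In particular, $\sigma_{\rm ess}(H)=[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\omega(\eta):=\sup_\xi|T(\xi+\eta)-T(\xi)|/(1+T(\xi))$. Since $\log(1+T)$ is uniformly continuous, $\omega(\eta)\to0$ as $\eta\to0$. Also $\omega(\eta)\lesssim\langle\eta\rangle^m$; use the gradient bound on $\log(1+T)$ if $|\xi|\geq2|\eta|+2$, and the growth bound on $T$ otherwise.

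Let $\zeta\in C_c^\infty(\R^d)$ equal one on the unit ball, and let $\zeta_R=\zeta(\cdot/R)$. From Fourier inversion and $[H_0,\me{ix\cdot\eta}]=\me{ix\cdot\eta}(T(D+\eta)-T(D))$, we get
\[
\|[H_0,\zeta_R](H_0+1)^{-1}\|\lesssim\int_{\R^d}|\hat\zeta(\eta)|\,\omega(\eta/R)\,d\eta\to0\quad\text{as }R\to\infty.
\]
For $z=\pm i$ and large $R$, \eqref{eq:domain} gives, first on $H^m(\R^d)$,
\begin{multline*}
(H-z)^{-1}(1-\zeta_R)-(1-\zeta_R)(H_0-z)^{-1}\\
=(H-z)^{-1}\big([H_0,\zeta_R]+(V^L+V^S)(1-\zeta_R)\big)(H_0-z)^{-1}.
\end{multline*}
The right side tends to zero in norm, because $\nu$ is nonincreasing and integrable. The operators $(H-z)^{-1}\zeta_R$ and $\zeta_R(H_0-z)^{-1}$ are compact. Hence $(H-z)^{-1}-(H_0-z)^{-1}$ is compact. The theorems of Stone--Weierstrass and Weyl finish the proof.
\end{proof}

\subsection{Construction and comparison of phases}

From now on, $\nabla S$ means $\nabla_\xi S$.

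\begin{lemma}\label{lem:phase}
Let $\Omega\subset\R^d$ be open. Let $p$ be real, smooth, and bounded on $\Omega$ together with each of its derivatives. Let $V_t(x)$ be real and smooth on $[1,\infty)\times\R^d$. Assume that, for some $\delta>0$,
\begin{equation}\label{eq:Vt}
|\partial_x^\beta V_t(x)|\lesssim_\beta t^{-\rho-|\beta|}\quad\text{whenever }\dist(x/t,\nabla p(\Omega))\leq\delta.
\end{equation}
\begin{enumerate}
\item Let $S_0:=tp$ and $S_{n+1}(t,\xi):=tp(\xi)-\int_1^tV_s(\nabla S_n(s,\xi))\,ds$. Then $S_N$ with $N=\lfloor1/\rho\rfloor$ is a phase for $(p,V_t)$ on $\Omega$.
\item If $S$ and $S'$ are phases for $(p,V_t)$ on $\Omega$, then $S-S'$ converges uniformly on $\Omega$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S-tp$ and $S'-tp$ are $\co_\Omega(t^{1-\epsilon})$ and that $S-S'=\co_\Omega(t^\mu)$. For large $t$, the segment from $\nabla S'$ to $\nabla S$ lies in the region of \eqref{eq:Vt}. In the chain rule, each further derivative of $V_t$ gains a factor $t^{-1}$ and comes with one factor of size $O(t)$. Thus,
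\begin{equation}\label{eq:chain}
\begin{split}
V_t(\nabla S)&=\co_\Omega(t^{-\rho}),\\
V_t(\nabla S)-V_t(\nabla S')&=\nabla(S-S')\cdot\int_0^1(\nabla V_t)\big(s\nabla S+(1-s)\nabla S'\big)\,ds=\co_\Omega(t^{\mu-1-\rho}).
\end{split}
\end{equation}

(1) By induction, \eqref{eq:chain} gives $\partial_t(S_{n+1}-S_n)=\co_\Omega(t^{-(n+1)\rho})$ for $0\leq n\leq N$, and $S_{n+1}-S_n=\co_\Omega(t^{1-(n+1)\rho})$ for $n<N$. Here we used $N\rho<1$. Hence $S_N-tp=\co_\Omega(t^{1-\rho})$ and
\[
\partial_tS_N-p+V_t(\nabla S_N)=\partial_t(S_N-S_{N+1})=\co_\Omega(t^{-(N+1)\rho}).
\]
Since $(N+1)\rho>1$, this is \eqref{eq:phase}.

(2) If $S-S'=\co_\Omega(t^\mu)$, then \eqref{eq:phase} and \eqref{eq:chain} give
\[
\partial_t(S-S')=\co_\Omega(t^{\mu-1-\rho})+\co_\Omega(t^{-1-\epsilon}).
\]
As long as $\mu>\rho$, integration improves $\mu$ to $\mu-\rho$. Starting from $\mu=1$, we reach $\mu=1-N\rho<\rho$. Then $\partial_t(S-S')$ is integrable, uniformly on $\Omega$.
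\end{proof}

The lemma applies to $(T,V^L)$ on every $\Omega\Subset\Rp$, since $\nabla T(\Omega)$ stays away from zero. The recursion does not depend on $\Omega$, so it produces an admissible phase.

The next estimate allows us to replace $x$ by $\nabla S(t,D)$ inside a potential.

\begin{lemma}\label{lem:taylor}
Let $S=\co_{\R^d}(t)$ be real, and set $X(t):=x-\nabla S(t,D)$. Suppose $|\partial^\beta Q_t(x)|\lesssim_\beta t^{-|\beta|}$ on $\R^d$ for all $\beta$. Then
\[
\big\|\big(Q_t(x)-Q_t(\nabla S(t,D))\big)u\big\|\lesssim t^{-1}\big(\|X(t)u\|+\|u\|\big),\qquad u\in\D(\langle x\rangle).
\]
\end{lemma}

\begin{proof}
Let $b_j(x,\xi):=\int_0^1(\partial_jQ_t)(sx+(1-s)\nabla S(t,\xi))\,ds$. Then $tb_j\in\Sigma$ and $Q_t(x)-Q_t(\nabla S)=\sum_jb_j\,(x_j-\partial_jS)$. The operator $b_j(x,D)x_j$ has the standard symbol $b_jx_j-i\partial_{\xi_j}b_j$. Therefore,
\[
Q_t(x)-Q_t(\nabla S(t,D))=\sum_{j=1}^d\big(b_j(x,D)X_j(t)+i(\partial_{\xi_j}b_j)(x,D)\big).
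\]
Now apply Proposition~\ref{prop:calculus}(1).
\end{proof}

\section{Existence of $\Wm(H)$}\label{s:existence}

We construct approximate solutions which vanish near the origin. They are used again in Section~\ref{s:nonexistence}.

\begin{lemma}\label{lem:quasimode}
Let $S$ be an admissible phase and $\hat\phi\in C_c^\infty(\Rp)$. Let $\eta\in C_c^\infty(\Rp)$ equal one near $\nabla T(\supp\hat\phi)$. Set
\[
\phi_t:=\me{-iS(t,D)}\phi,\qquad\psi_t:=\eta(x/t)\phi_t.
\]
Then $\|\psi_t-\phi_t\|\to0$, and $\|(H-i\partial_t)\psi_t\|$ is integrable near $t=\infty$.
\end{lemma}

\begin{proof}
Let $t$ be large. If $x/t\in\supp(1-\eta)$ and $\xi\in\supp\hat\phi$, then $|x-\nabla S(t,\xi)|\gtrsim|x|+t$. On a neighborhood $\Omega$ of $\supp\hat\phi$, we have $S=\co_\Omega(t)$ and $\partial_tS=\co_\Omega(1)$ by \eqref{eq:phase} and \eqref{eq:chain}. Non-stationary phase therefore gives
\[
\|\psi_t-\phi_t\|_{H^m}+\|\partial_t(\psi_t-\phi_t)\|=O(t^{-\infty}).
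\]
Let $Q_t:=\eta(\cdot/t)V^L$. Then $V^L\psi_t=Q_t\phi_t$, and $Q_t(\nabla S)=V^L(\nabla S)$ on $\supp\hat\phi$. By \eqref{eq:phase},
\[
(H_0-V^L-i\partial_t)\psi_t=\big(Q_t(\nabla S(t,D))-Q_t(x)\big)\phi_t+O(t^{-1-\epsilon})\quad\text{in }L^2.
\]
We may multiply $S$ by a cutoff in $C_c^\infty(\Rp)$ which equals one near $\supp\hat\phi$, and then apply Lemma~\ref{lem:taylor} to $t^\rho Q_t$. Since $X(t)\phi_t=\me{-iS(t,D)}x\phi$, the first term on the right is $O(t^{-1-\rho})$. Finally, $\psi_t$ is supported in $|x|\geq r_1t$ for some $r_1>0$, so $\|V^S\psi_t\|\lesssim\nu(r_1t)$.
\end{proof}

We have $\partial_t(\me{itH}\psi_t)=i\me{itH}(H-i\partial_t)\psi_t$. By the lemma, $\me{itH}\phi_t$ converges for a dense set of $\phi$. Thus $\Wm(H)$ exists and is an isometry. Since $S(t+s,\xi)-S(t,\xi)\to sT(\xi)$ for $\xi\neq0$, we obtain $\me{isH}\Wm(H)=\Wm(H)\me{isH_0}$. In particular,
\begin{equation}\label{eq:range}
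\ran\Wm(H)\subset\ch_{\rm ac}(H).
\end{equation}

\section{Propagation estimates}\label{s:propagation}

We fix a compact interval $I\subset(0,\infty)$ and make the following choices. Let $f_0,f\in C_c^\infty((0,\infty);[0,1])$, with $f_0=1$ on $I$ and $f=1$ near $\supp f_0$. Let $J\subset(0,\infty)$ be a compact neighborhood of $\supp f$. Then $\Lambda:=T^{-1}(J)$ is a compact subset of $\Rp$, and
\[
\theta:=\tfrac18\min_\Lambda|\nabla T|>0.
\]
Let $g\in C_c^\infty(\Rp;[0,1])$ equal one near $\Lambda$. Let $\chi\in C^\infty(\R^d;[0,1])$ vanish for $|x|\leq\theta/8$ and equal one for $|x|\geq\theta/4$. We set
\begin{equation}\label{eq:K}
\chi_t:=\chi(\cdot/t),\qquad p:=gT,\qquad V_t:=\chi_tV^L,\qquad K(t):=p(D)-V_t(x).
\end{equation}
The operators $K(t)$ are bounded, selfadjoint, and norm continuous in $t$. Let $U(t)$ be the unitary solution of $iU'(t)=K(t)U(t)$ with $U(1)=1$.

\subsection{The auxiliary dynamics}

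The bounds \eqref{eq:Vt} hold for our $V_t$ at every $x\in\R^d$. Hence, Lemma~\ref{lem:phase} provides a phase $\tilde S$ for $(p,V_t)$ on $\R^d$.

\begin{lemma}\label{lem:auxiliary}
The limit $\slim_{t\to\infty}\me{i\tilde S(t,D)}U(t)$ exists.
\end{lemma}

\begin{proof}
Let $r:=\partial_t\tilde S-p+V_t(\nabla\tilde S)=\co_{\R^d}(t^{-1-\epsilon})$, where we may take $\epsilon\leq\rho$. Let $X(t):=x-\nabla\tilde S(t,D)$ and $w\in\D(\langle x\rangle)$. Since $i[K(t),x_j]=\partial_jp(D)$ is bounded, $U(t)$ preserves $\D(\langle x\rangle)$, and
\[
\frac{d}{dt}U^*X_jUw=U^*\Big((\partial_jp-\partial_t\partial_j\tilde S)(t,D)+i[V_t,\partial_j\tilde S(t,D)]\Big)Uw.
\]
We express the first term by differentiating the definition of $r$ in $\xi_j$. For the commutator, we use Proposition~\ref{prop:calculus}(2), noting that $t^\rho V_t$ and $t^{-1}\partial_j\tilde S$ belong to $\Sigma$. The operator in the large parentheses then becomes
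\[
\sum_{k=1}^d\partial_j\partial_k\tilde S(t,D)\Big((\partial_kV_t)(\nabla\tilde S(t,D))-(\partial_kV_t)(x)\Big)+O(t^{-1-\epsilon}).
\]
Lemma~\ref{lem:taylor} with $Q_t=t^{1+\rho}\partial_kV_t$ yields
\[
\Big\|\frac{d}{dt}U^*X_jUw\Big\|\lesssim t^{-1-\epsilon}\big(\|XUw\|+\|w\|\big).
\]
By Gronwall's inequality, $\|X(t)U(t)w\|$ is bounded. Next,
\[
\frac{d}{dt}\me{i\tilde S(t,D)}U(t)w=i\me{i\tilde S(t,D)}\big(r(t,D)+V_t(x)-V_t(\nabla\tilde S(t,D))\big)U(t)w.
\]
By Lemma~\ref{lem:taylor} with $Q_t=t^\rho V_t$, this is $O(t^{-1-\epsilon})$. The limit thus exists on a dense set, and hence everywhere.
\end{proof}

\subsection{Monotone observables}

For $x,\xi\neq0$, let
\[
E:=T(\xi)-V^L(x),\qquad c:=\frac{x}{|x|}\cdot\frac{\nabla T(\xi)}{|\nabla T(\xi)|},\qquad b_\pm:=|x|(1\pm c).
\]
Choose nondecreasing $G_1,G_2\in C^\infty(\R;[0,1])$ such that
\begin{align*}
G_1&=0\ \text{on }(-\infty,-1/2],& G_1&=1\ \text{on }[0,\infty),\\
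G_2&=0\ \text{on }(-\infty,\theta],& G_2&=1\ \text{on }[2\theta,\infty).
\end{align*}
The outgoing and incoming observables are
\begin{equation}\label{eq:observable}
a_t^\pm:=f(E)\,G_1(\pm c)\,G_2(b_\pm/t),\qquad\Phi^\pm(t):=\chi_t\,(a_t^\pm)^w\,\chi_t,
\end{equation}
where $a_t^\pm:=0$ if $x=0$ or $\xi=0$.

\begin{lemma}\label{lem:observable}
There are $t_0\geq1$ and $C>0$ such that, for $t\geq t_0$, the operators $\Phi^\pm(t)$ are bounded, selfadjoint, continuously differentiable in norm, and have the following properties.
\begin{enumerate}
\item We have $-C/t\leq\Phi^\pm(t)\leq1+C/t$ and $\|\partial_t\Phi^\pm(t)\|\leq C/t$. As $t\to\infty$, $\Phi^\pm(t)\to0$ strongly, and $\|\one_{\R^d\setminus\Omega}(D)\Phi^\pm(t)\|\to0$ for every open $\Omega\supset\Lambda$.
\item We have $B^\pm(t):=\partial_t\Phi^\pm(t)\pm i[K(t),\Phi^\pm(t)]\geq-Ct^{-2}$.
\item The range of $\Phi^\pm(t)$ lies in $\D(H)$, and $\ce^\pm(t):=(H-K(t))\Phi^\pm(t)$ satisfies $\|\ce^\pm(t)\|\leq C(\nu(\theta t/8)+t^{-2})$.
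\item If $w_n\in\ran\one_I(H)$ are unit vectors which converge weakly to zero, then
\[
\liminf_{n\to\infty}\langle w_n,(\Phi^+(t)+\Phi^-(t))w_n\rangle\geq1-C/t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We increase $t_0$ finitely many times without further comment.

\step{Step 1: Symbol estimates and Item (1).}
Since $b_\pm\leq2|x|$ and $V^L$ vanishes at infinity,
\begin{equation}\label{eq:support}
\supp a_t^\pm\subset\{|x|\geq\theta t/2,\ \xi\in\Lambda,\ \pm c\geq-1/2\}.
\end{equation}
On this set, $|\partial_x^\beta\partial_\xi^\gamma c|\lesssim|x|^{-|\beta|}$ and $|\partial_x^\beta\partial_\xi^\gamma b_\pm|\lesssim|x|^{1-|\beta|}$. Also $b_\pm\geq|x|/2$ there, so derivatives of $G_2$ contribute only where $|x|\leq4\theta t$. It follows that $a^\pm$ and $t\partial_ta^\pm$ belong to $\Sigma$. Moreover, $t\mapsto a_t^\pm$ is smooth with respect to the supremum norm of each derivative in $(x,\xi)$.

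The symbols $1-\chi_t$ and $t\partial_t\chi_t$ belong to $\Sigma$ and vanish near the set in \eqref{eq:support}. By Proposition~\ref{prop:calculus}(4) and its adjoint,
\begin{equation}\label{eq:Phi}
\Phi^\pm(t)=(a_t^\pm)^w+O(t^{-\infty}),\qquad\partial_t\Phi^\pm(t)=(\partial_ta_t^\pm)^w+O(t^{-\infty}).
\end{equation}
As $0\leq a^\pm\leq1$, the bounds in Item~(1) follow from Proposition~\ref{prop:calculus}(1) and~(3). The strong convergence holds because $\chi_t\to0$ strongly. For the last claim, use Proposition~\ref{prop:calculus}(4) with a smooth function of $\xi$ which vanishes near $\Lambda$ and equals one outside a compact subset of $\Omega$.

\step{Step 2: Positivity.}
For $\xi\in\Lambda$ and $|x|\geq1$, a computation gives
\begin{align*}
\{E,c\}&=|\nabla T|\,\frac{1-c^2}{|x|}+O(|x|^{-1-\rho}),\\
\pm\{E,b_\pm\}&=|\nabla T|\,(1\pm c)+O(|x|^{-\rho}).
\end{align*}
Since $\{E,f(E)\}=0$, we have
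\begin{multline*}
\partial_ta_t^\pm\pm\{E,a_t^\pm\}=f(E)\,G_1'(\pm c)\,G_2(b_\pm/t)\,\{E,c\}\\
+t^{-1}f(E)\,G_1(\pm c)\,G_2'(b_\pm/t)\,\big(\pm\{E,b_\pm\}-b_\pm/t\big).
\end{multline*}
In the first term $1-c^2\geq3/4$, and so $\{E,c\}\geq|x|^{-1}(6\theta-O(t^{-\rho}))$. In the second term $1\pm c\geq1/2$ and $b_\pm/t\leq2\theta$, and so the last factor is at least $2\theta-O(t^{-\rho})$. Both terms are therefore nonnegative for $t\geq t_0$.

The symbol $p-V_t$ of $K(t)$ lies in $\Sigma$ and equals $E$ near $\supp a^\pm_t$. By \eqref{eq:Phi} and Proposition~\ref{prop:calculus}(2),
\[
B^\pm(t)=\big(\partial_ta_t^\pm\pm\{E,a_t^\pm\}\big)^w+O(t^{-2}).
\]
The symbol on the right is $t^{-1}$ times a nonnegative element of $\Sigma$. Proposition~\ref{prop:calculus}(3) now gives Item~(2).

\step{Step 3: Comparison of $H$ and $K(t)$.}
By Proposition~\ref{prop:calculus}(4), $\Phi^\pm(t)$ maps $L^2$ to $H^m$, uniformly in $t$. Functions in its range vanish for $|x|\leq\theta t/8$. Hence \eqref{eq:domain} applies, and
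\[
\ce^\pm(t)=\big(T(D)(1-g(D))-V^L(1-\chi_t)-V^S\big)\Phi^\pm(t).
\]
The first two terms are $O(t^{-\infty})$, again by Proposition~\ref{prop:calculus}(4). The norm of the third is at most $\nu(\theta t/8)\|(H_0+1)\Phi^\pm(t)\|$. This proves Item~(3).

\step{Step 4: The two observables cover the energy shell.}
At each point, one of the signs satisfies $\pm c\geq0$. For that sign, $G_1(\pm c)=1$ and $b_\pm\geq|x|$. Moreover, $f(E)=1$ if $T(\xi)\in\supp f_0$ and $|x|\geq\theta t_0$. Thus $a_t^++a_t^-\geq G_2(|x|/t)f_0(T(\xi))$, and Proposition~\ref{prop:calculus} yields
\[
\Phi^+(t)+\Phi^-(t)\geq\re\big(G_2(|x|/t)f_0(H_0)\big)-C/t.
\]
For fixed $t$, the operator $G_2(|x|/t)f_0(H_0)-f_0(H)$ is compact by Lemma~\ref{lem:difference}. Since $f_0(H)w_n=w_n$, Item~(4) follows.
\end{proof}

\subsection{Ballistic escape}

Let $\ch_{\rm c}(H)$ denote the continuous spectral subspace of $H$, and write $u_t:=\me{-itH}u$.

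\begin{proposition}\label{prop:escape}
The interval $I$ contains only finitely many eigenvalues of $H$, counted with multiplicity. If $u\in\ch_{\rm c}(H)\cap\ran\one_I(H)$, then
\begin{equation}\label{eq:escape}
\lim_{t\to\infty}\|u_t-\Phi^+(t)u_t\|=0.
\end{equation}
\end{proposition}

\begin{proof}
For $u\in\D(H)$, $\tau\geq t_0$, and $s\geq0$,
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\langle u_{\pm s},\Phi^\pm(\tau+s)u_{\pm s}\rangle=\big\langle u_{\pm s},\big(B^\pm\pm i(\ce^\pm-(\ce^\pm)^*)\big)(\tau+s)\,u_{\pm s}\big\rangle.
\end{equation}
By Lemma~\ref{lem:observable}(2) and~(3), there is a function $\delta$, with $\delta(\tau)\to0$ as $\tau\to\infty$, such that
\begin{equation}\label{eq:monotone}
\langle u,\Phi^\pm(\tau)u\rangle\leq\langle u_{\pm s},\Phi^\pm(\tau+s)u_{\pm s}\rangle+\delta(\tau)\|u\|^2.
\end{equation}

\step{Step 1: Eigenvalues.}
Let $u$ be a normalized eigenvector of $H$, and let $s\to\infty$ in \eqref{eq:monotone}. Since $\Phi^\pm(\tau+s)\to0$ strongly, we get $\langle u,\Phi^\pm(\tau)u\rangle\leq\delta(\tau)$. An infinite orthonormal sequence of eigenvectors with eigenvalues in $I$ would thus contradict Lemma~\ref{lem:observable}(4) for large $\tau$.

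\step{Step 2: Continuous spectrum.}
Let $u\in\ch_{\rm c}(H)\cap\ran\one_I(H)$ with $\|u\|=1$. By Wiener's theorem and separability, there are times $s_n\to\infty$ such that $u_{s_n}\to0$ weakly. We apply \eqref{eq:monotone} with the lower sign to $u_{s_n}$, with $s=s_n$, and obtain
\[
\limsup_{n\to\infty}\langle u_{s_n},\Phi^-(\tau)u_{s_n}\rangle\leq\lim_{n\to\infty}\langle u,\Phi^-(\tau+s_n)u\rangle+\delta(\tau)=\delta(\tau).
\]
By Lemma~\ref{lem:observable}(4),
\[
\liminf_{n\to\infty}\langle u_{s_n},\Phi^+(\tau)u_{s_n}\rangle\geq1-C/\tau-\delta(\tau).
\]
Next, we apply \eqref{eq:monotone} with the upper sign to $u_{s_n}$, with $s=t-s_n$. For fixed $n$ and $\tau$, Lemma~\ref{lem:observable}(1) shows that $\|\Phi^+(\tau+t-s_n)-\Phi^+(t)\|\to0$ as $t\to\infty$. Hence,
\[
\liminf_{t\to\infty}\langle u_t,\Phi^+(t)u_t\rangle\geq\langle u_{s_n},\Phi^+(\tau)u_{s_n}\rangle-\delta(\tau).
\]
Letting $n\to\infty$ and then $\tau\to\infty$, we see that the left side is at least one. Finally,
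\[
\|u_t-\Phi^+(t)u_t\|^2\leq1-2\langle u_t,\Phi^+(t)u_t\rangle+(1+C/t)^2,
\]
which proves \eqref{eq:escape}.
\end{proof}

\section{Asymptotic completeness}\label{s:ac}

\subsection{Asymptotic completeness of $\Wm(H)$ and $W(H',H)$}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1) and (2)]
Admissible phases were constructed in Section~\ref{s:prep}. Fix one and call it $S$. The existence of $\Wm(H)$ and the intertwining property were shown in Section~\ref{s:existence}. The claims on $\sigma_{\rm ess}(H)$ and on the eigenvalues follow from Lemma~\ref{lem:difference} and Proposition~\ref{prop:escape}.

Let $I\subset(0,\infty)$ be a compact interval and $u\in\ch_{\rm c}(H)\cap\ran\one_I(H)$. We show that $u\in\ran\Wm(H)$, using the notation of Section~\ref{s:propagation}.

\step{Step 1: From $\me{-itH}$ to $U(t)$.}
Let $P(t):=B^+(t)+Ct^{-2}\geq0$. We integrate \eqref{eq:derivative} and the identity $\partial_t(U^*\Phi^+U)=U^*B^+U$. Since $\Phi^+$ is bounded and $\|\ce^+\|$ is integrable,
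\[
\int_{t_0}^\infty\langle u_t,P(t)u_t\rangle\,dt<\infty,\qquad\int_{t_0}^\infty\langle U(t)w,P(t)U(t)w\rangle\,dt\lesssim\|w\|^2
\]
for all $w\in L^2$. Furthermore,
\[
\frac{d}{dt}\langle U(t)w,\Phi^+(t)u_t\rangle=\big\langle U(t)w,\big(P(t)-Ct^{-2}-i\ce^+(t)^*\big)u_t\big\rangle.
\]
Let $y_t:=U(t)^*\Phi^+(t)u_t$. We apply the Cauchy--Schwarz inequality to $P(t)$ and take the supremum over $\|w\|=1$. For $t_2>t_1$, this gives
\[
\|y_{t_2}-y_{t_1}\|\lesssim\Big(\int_{t_1}^\infty\langle u_t,P(t)u_t\rangle\,dt\Big)^{1/2}+\|u\|\int_{t_1}^\infty\big(t^{-2}+\|\ce^+(t)\|\big)\,dt.
\]
So $y_t$ converges. By \eqref{eq:escape}, $U(t)^*u_t$ converges as well.

\step{Step 2: From $U(t)$ to $\me{-iS(t,D)}$.}
By Step~1 and Lemma~\ref{lem:auxiliary}, the limit $\tilde\phi:=\lim_{t\to\infty}\me{i\tilde S(t,D)}u_t$ exists. Let $\Omega$ be an open neighborhood of $\Lambda$ on which $g=1$ and $|\nabla T|>4\theta$. By \eqref{eq:escape} and Lemma~\ref{lem:observable}(1), $\one_{\R^d\setminus\Omega}(D)u_t\to0$. Hence $\tilde\phi=\one_\Omega(D)\tilde\phi$.

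On $\Omega$ we have $p=T$. For large $t$ we also have $|\nabla\tilde S|\geq\theta t$ there, so that $V_t(\nabla\tilde S)=V^L(\nabla\tilde S)$. Thus $\tilde S$ is a phase for $(T,V^L)$ on $\Omega$. By Lemma~\ref{lem:phase}(2), $S-\tilde S$ converges uniformly on $\Omega$. Consequently, $\phi:=\lim_{t\to\infty}\me{iS(t,D)}u_t$ exists. This means $u=\Wm(H)\phi$.

\step{Step 3: Conclusion.}
The spectrum of $H$ in $(-\infty,0]$ is countable by Lemma~\ref{lem:difference}. The vectors $u$ considered above are therefore dense in $\ch_{\rm c}(H)$. The range of an isometry is closed, so \eqref{eq:range} yields
\[
\ch_{\rm c}(H)\subset\ran\Wm(H)\subset\ch_{\rm ac}(H).
\]
This is asymptotic completeness, and it implies $\sigma_{\rm ac}(H)=\sigma(H_0)=[0,\infty)$.

For Item~(2), use the same phase for $H$ and $H'$. If $u=\Wm(H)\phi$, then $\me{itH'}\me{-itH}u\to\Wm(H')\phi$. So $W(H',H)=\Wm(H')\Wm(H)^*$ exists and has range $\ch_{\rm ac}(H')$. By Item~(1), $\ch_{\rm sc}(H')=\{0\}$.
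\end{proof}

\subsection{Application to Hardy operators}

\begin{proof}[Proof of Theorems~\ref{thm:hardy} and~\ref{thm:short}]
Let $T(\xi)=|\xi|^\alpha$, and let $V^L$ be a smooth function which equals $\kappa|x|^{-\alpha}$ for $|x|\geq1$. By Lemma~\ref{lem:compact}(1), $L$ and $L'-V^S$ satisfy Assumption~\ref{ass:H} with this $V^L$. In view of Theorem~\ref{thm:general}, it remains to check that $S(t,\xi):=F(t|\xi|^\alpha)$ is admissible.

By Lagrange's inversion formula, the equation $y=z(1-y)^{-\alpha}$ has, near $z=0$, the analytic solution
\[
y(z)=\sum_{n\geq1}\frac{\Gamma(n\alpha+n-1)}{n!\,\Gamma(n\alpha)}z^n.
\]
Let $y_M$ be its Taylor polynomial of degree $M=\lfloor1/\alpha\rfloor$. Put $\tau=t|\xi|^\alpha$ and $z=\kappa(\alpha\tau)^{-\alpha}$. Then \eqref{eq:F} says $F'(\tau)=1-y_M(z)$. For $\xi\in\Omega\Subset\Rp$ and large $t$, we have $\partial_tS=|\xi|^\alpha F'(\tau)$ and $|\nabla S|=\alpha\tau F'(\tau)/|\xi|\geq1$. Therefore,
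\[
\partial_tS-|\xi|^\alpha+V^L(\nabla S)=|\xi|^\alpha\big(z(1-y_M(z))^{-\alpha}-y_M(z)\big).
\]
The last factor is $z^{M+1}$ times a function that is analytic near zero. The expression is thus $\co_\Omega(t^{-(M+1)\alpha})$, and $(M+1)\alpha>1$. Finally, \eqref{eq:F} gives $S-tT=\co_\Omega(t^{1-\epsilon})$ for $0<\epsilon<\min\{\alpha,1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:massive}]
On $C_c^\infty(\Rp)$, we have $T(D)-V\geq L_{\kappa_{\rm c}}-2C$. This inequality passes to the closures of the forms. So Lemma~\ref{lem:compact}(2) gives Assumption~\ref{ass:H}(ii), while~(i) holds by hypothesis. The last assertions are Items~(2) and~(3) of Theorem~\ref{thm:general}.
\end{proof}

\section{Nonexistence of wave operators}\label{s:nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:general}(3)]
Suppose that $W(H',H)$ exists.

\step{Step 1: A state which travels in $\cc$.}
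Let $e\in\mathcal U$ be a direction of the cone, and let $\xi_0$ maximize $e\cdot\xi$ on the compact set $\{T\leq1\}$. Then $T(\xi_0)=1$, and $\nabla T(\xi_0)$ is a positive multiple of $e$. In Lemma~\ref{lem:quasimode}, we take $\|\phi\|=1$, with $\hat\phi$ supported close to $\xi_0$ and $\eta$ supported close to $\nabla T(\xi_0)$. Then there are $0<r_1<r_2$ such that, for large $t$,
\[
\supp\psi_t\subset\cc\cap\{r_1t\leq|x|\leq r_2t\},\qquad\tfrac12\leq\|\psi_t\|^2\leq2.
\]
By \eqref{eq:tail},
\begin{equation}\label{eq:twosided}
\pm\langle\psi_t,V\psi_t\rangle\geq\tfrac12v(r_2t),\qquad\|V\psi_t\|\leq Cv(r_1t).
\end{equation}

\step{Step 2: Contradiction.}
By \eqref{eq:range}, $z_t:=\me{itH'}\psi_t$ converges to $z:=W(H',H)\Wm(H)\phi$. Moreover,
\[
i\partial_tz_t=\me{itH'}\big(V\psi_t-(H-i\partial_t)\psi_t\big).
\]
Choose $t_1$ so large that \eqref{eq:twosided} and $C\|z-z_t\|\leq r_1/(4r_2)$ hold for $t\geq t_1$. Writing $z=z_t+(z-z_t)$, we find
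\[
\pm\re\langle z,i\partial_tz_t\rangle\geq\frac12v(r_2t)-\frac{r_1}{4r_2}v(r_1t)-\|(H-i\partial_t)\psi_t\|.
\]
A change of variables shows that
\[
\int_{t_1}^{t_2}v(r_1t)\,dt\leq\frac{r_2}{r_1}\int_{t_1}^{t_2}v(r_2t)\,dt+\frac1{r_1}\int_{r_1t_1}^{r_2t_1}v(r)\,dr.
\]
Together with Lemma~\ref{lem:quasimode}, this gives
\[
|\langle z,z_{t_2}-z_{t_1}\rangle|\geq\frac14\int_{t_1}^{t_2}v(r_2t)\,dt-C',
\]
with $C'$ independent of $t_2$. As $t_2\to\infty$, the left side stays bounded and the right side diverges. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We may increase the radius at which the cone is truncated. For Item~(1), apply Theorem~\ref{thm:general}(3) with $H=L$ and $H'=L-V$. For Item~(2), apply it with $H=L_0$ and $H'=L-V$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:compact}}\label{s:compact}

Let $L$ be a realization of \eqref{eq:hardy}, and let $u\in\D(L)$ with $\|u\|+\|Lu\|\leq1$. All constants below are independent of $u$. As $L$ is a selfadjoint extension,
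\begin{equation}\label{eq:distribution}
|D|^\alpha u=Lu+\kappa|x|^{-\alpha}u\quad\text{as distributions on }\Rp.
\end{equation}

\step{Step 1: Regularity away from the origin.}
Let $\chi$ be smooth, zero near the origin, and constant near infinity. We claim that
\begin{equation}\label{eq:elliptic}
\|\chi u\|_{H^\alpha}\lesssim_\chi1.
\end{equation}
Let $q>0$ be smooth with $q(\xi)=|\xi|^\alpha$ for $|\xi|\geq1$. Let $\tilde\chi$ be a function of the same type as $\chi$ which equals one near $\supp\chi$. Since $q(D)-|D|^\alpha$ is bounded, \eqref{eq:distribution} gives $\|\tilde\chi q(D)u\|\lesssim1$. Now write
\[
\chi u=\chi q(D)^{-1}\tilde\chi q(D)u+\chi q(D)^{-1}(1-\tilde\chi)q(D)u.
\]
The operator $\chi q(D)^{-1}(1-\tilde\chi)$ is smoothing, and \eqref{eq:elliptic} follows.

Let $\zeta\in C_c^\infty(\{|x|<2\})$ equal one on the unit ball, and set $u_0:=\zeta u$. By \eqref{eq:elliptic} with $\chi=1-\zeta$, there is $h\in L^2$ such that
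\begin{equation}\label{eq:u0}
(|D|^\alpha-\kappa|x|^{-\alpha})u_0=h\ \text{ on }\Rp,\qquad\|h\|\lesssim1.
\end{equation}
Off the diagonal, the kernel of $|D|^\alpha$ is a multiple of $|x-y|^{-d-\alpha}$. Hence $|h(x)|\lesssim|x|^{-d-\alpha}$ for $|x|\geq3$.

\step{Step 2: The Mellin transform.}
Let $Y$ run through a real orthonormal basis of spherical harmonics, regarded as functions of $x/|x|$, and let $\ell$ be the degree of $Y$. (If $d=1$, then $\ell\in\{0,1\}$.) Set $\mathcal M_Yf(s):=\int_{\R^d}f(x)|x|^{-s}Y\,dx$. Plancherel's theorem reads
\begin{equation}\label{eq:plancherel}
\sum_Y\int_\R\big|\mathcal M_Yf\big(\tfrac d2+\delta+i\tau\big)\big|^2\,d\tau=2\pi\,\||x|^{-\delta}f\|^2.
\end{equation}
We claim that, for $0<\re s<d/2$,
\begin{equation}\label{eq:mellin}
(m_\ell(s)-\kappa)\,\mathcal M_Yu_0(s)=\mathcal M_Y(|x|^\alpha h)(s),\qquad m_\ell(s):=2^\alpha\frac{\Gamma(\frac{\ell+s}2)\Gamma(\frac{d+\ell-s+\alpha}2)}{\Gamma(\frac{\ell+s-\alpha}2)\Gamma(\frac{d+\ell-s}2)}.
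\end{equation}
We use the following formula \cite[Chapter~IV, Theorem~4.1]{SW}. For $0<\re s<d$, the unitary Fourier transform of $|x|^{-s}Y$ is
\[
(-i)^\ell\gamma_\ell(s)|\xi|^{s-d}Y,\qquad\gamma_\ell(s):=2^{d/2-s}\,\Gamma\big(\tfrac{d+\ell-s}2\big)\big/\,\Gamma\big(\tfrac{\ell+s}2\big).
\]
Away from $\xi=0$, it extends to all $\re s<d$ by analytic continuation.

Let $w:=|x|^{\alpha-s}Y$, and write $w=\sum_{j\in\mathbb Z}w_j$ with a smooth dyadic partition of unity, $w_j=\vartheta(2^{-j}x)w\in C_c^\infty(\Rp)$. By scaling,
\[
\||\xi|^\alpha\hat w_j\|_2=C2^{j(d/2-\re s)},\qquad\||\xi|^\alpha\hat w_j\|_1=C'2^{-j\re s}.
\]
So $\sum_j|\xi|^\alpha\hat w_j$ converges in $L^2+L^1$. Its sum agrees with $|\xi|^\alpha\hat w$ away from zero, and hence equals $(-i)^\ell\gamma_\ell(s-\alpha)|\xi|^{s-d}Y$. Since $m_\ell(s)=\gamma_\ell(s-\alpha)/\gamma_\ell(s)$, we obtain
\[
\sum_j|D|^\alpha w_j=m_\ell(s)|x|^{-s}Y\quad\text{in }L^2+L^\infty.
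\]
Now test \eqref{eq:u0} with $w_j$ and sum over $j$. This is allowed because $u_0\in L^1\cap L^2$, and because $hw$ and $|x|^{-\alpha}u_0w$ are integrable. The result is \eqref{eq:mellin}.

\step{Step 3: No concentration at the origin.}
The functions $m_\ell$ are holomorphic for $0<\re s<d$. By Stirling's formula, $|m_\ell(s)|\to\infty$ as $\ell+|s|\to\infty$ in this strip. So there are only finitely many pairs $(\ell,s)$ with $m_\ell(s)=\kappa$ and $|\re s-d/2|\leq d/4$. Choose $\delta>0$ with $2\delta<\min\{\alpha,d/4\}$ such that none of them satisfies $0<|\re s-d/2|\leq2\delta$. Then
\begin{equation}\label{eq:lower}
|m_\ell(s)-\kappa|\gtrsim1\quad\text{for }\re s=d/2+\delta,\text{ uniformly in }\ell.
\end{equation}

By the bounds on $h$, the right side of \eqref{eq:mellin} is holomorphic for $0<\re s<d/2+\alpha$. Its $L^2$-norms on the vertical lines of the strip $|\re s-d/2|\leq2\delta$ are bounded. Thus \eqref{eq:mellin} continues $\mathcal M_Yu_0$ meromorphically to this strip, with poles at most on the line $\re s=d/2$.

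In fact there are no poles. A pole would make the $L^2$-norm on the line $\re s=d/2-\epsilon$ diverge as $\epsilon\downarrow0$. By \eqref{eq:plancherel}, this norm is at most $\sqrt{2\pi}\,\||x|^\epsilon u_0\|$, which stays bounded.

The continuation is therefore holomorphic in the strip, with bounded $L^2$-norms on vertical lines. By the Paley--Wiener theorem for a strip, it is the Mellin transform of the $Y$-component of $u_0$ on each interior line. We sum over $Y$ on the line $\re s=d/2+\delta$, and use \eqref{eq:plancherel} and \eqref{eq:lower}. This gives
\[
\||x|^{-\delta}u_0\|\lesssim\||x|^{\alpha-\delta}h\|\lesssim1.
\]

\step{Step 4: Conclusion.}
By Step~3, $\|\one_{|x|\leq r}u\|\lesssim r^\delta$ for $r\leq1$. Together with \eqref{eq:elliptic} and Rellich's theorem, this shows that the unit ball of $\D(L)$ is precompact in $L^2(\{|x|\leq R\})$ for every $R$. Item~(1) is proved.

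By Item~(1), $\one_{|x|\leq R}(L_{\kappa_{\rm c}}+1)^{-1}\one_{|x|\leq R}$ is compact, and hence so is $\one_{|x|\leq R}(L_{\kappa_{\rm c}}+1)^{-1/2}$. Under the hypothesis of Item~(2), $(L_{\kappa_{\rm c}}+1)^{1/2}(H+i)^{-1}$ is bounded. Item~(2) follows. \qed

\section{Proof of Proposition~\ref{prop:embedded}}

By scaling, we may assume $\lambda=1$. Let $a:=\alpha/2\in(0,1)$. We construct $0\leq f\in C_c^\infty(\R^d)$ and a smooth $u\in H^\alpha(\R^d)$ such that $(L_0-1)u=f$ and $u>0$ on $\supp f$.

\step{Step 1: A positive kernel.}
The function
\[
G(z):=\frac1{z^a-1}-\frac1{a(z-1)}
\]
is holomorphic in $\C\setminus(-\infty,0]$, because the poles at $z=1$ cancel. It is bounded near zero and is $O(|z|^{-a})$ at infinity. Cauchy's formula on a contour around the cut gives
\[
G(z)=\frac{\sin(\pi a)}{\pi}\int_0^\infty\frac{\mu^a}{|\mu^a\me{i\pi a}-1|^2}\,\frac{d\mu}{z+\mu}.
\]
The kernels of $(-\Delta+\mu)^{-1}$ are positive and radially decreasing. Hence $G(-\Delta)$ is the convolution with a positive, radially decreasing function $k$, and $\int k=G(0+)=1/a-1<\infty$.

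\step{Step 2: The eigenfunction.}
Let $B$ be the ball centered at the origin whose first Dirichlet eigenvalue is one, and let $\sigma$ be the surface measure on $\partial B$. Let $\psi\geq0$ be the corresponding eigenfunction, normalized to have outer normal derivative $-1$ and extended by zero. Then $\psi$ is radial and Lipschitz, and $(-\Delta-1)\psi=-\sigma$ on $\R^d$.

Let $j_\epsilon\geq0$ be a smooth radial mollifier supported in $|x|\leq\epsilon\leq1$. Set
\[
f:=j_\epsilon*\sigma,\qquad u:=k*f-a^{-1}j_\epsilon*\psi.
\]
The function $u$ is real and radial, and it lies in every Sobolev space $H^n(\R^d)$. For $|\xi|\neq1$,
\[
\hat u(\xi)=\Big(G(|\xi|^2)+\frac1{a(|\xi|^2-1)}\Big)\hat f(\xi)=\frac{\hat f(\xi)}{|\xi|^\alpha-1}.
\]
Thus $(L_0-1)u=f$.

The support of $f$ lies within distance $\epsilon$ of $\partial B$. On this set,
\[
k*f\geq\sigma(\partial B)\inf_{|x|\leq\operatorname{diam}B+2}k(x)>0,\qquad0\leq j_\epsilon*\psi\leq2\epsilon\|\nabla\psi\|_\infty.
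\]
The first bound does not depend on $\epsilon$. So for small $\epsilon$, we have $u>0$ on $\supp f$. Define $V:=f/u$ where $u>0$, and $V:=0$ elsewhere. Then $0\leq V\in C_c^\infty(\R^d)$ is radial, $Vu=f$, and $(L_0-V)u=u$. \qed

\end{document}
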